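# Iterated stresses and transcendence degree: a sharp form of the Connelly–Gortler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Gortler certify dimensional and universal rigidity by a sequence of stresses in which the equilibrium condition is weakened at every step. We prove that it needs to be weakened at most $\delta$ times, where $\delta$ is the number of independent algebraic relations among the coordinates. The bound holds for all tensegrities and is attained for every $\delta$ in every dimension $d\ge2$. The case $\delta=0$ is the Gortler–Thurston theorem on generic frameworks. We also give a sharp bound on the total number of stresses, and we prove that testing universal rigidity is polynomial-time equivalent to exact semidefinite feasibility, even on the line.

## 1. Introduction

### Definitions

Let $G$ be a graph with $n$ vertices and $m$ edges, each marked as a bar, a cable or a strut. Let $p=(p_1,\dots,p_n)$ affinely span $\mathbb R^d$. The pair $(G,p)$ is a *tensegrity*, and it is a *bar framework* if all edges are bars. Write $p^1,\dots,p^d\in\mathbb R^n$ for the coordinate vectors of $p$, and put
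$$P=\operatorname{span}(\mathbf 1,p^1,\dots,p^d),\qquad A=P^\perp .$$

For an edge $e=ij$ let $L_e=(\mathbf e_i-\mathbf e_j)(\mathbf e_i-\mathbf e_j)^T$. A *stress* is a matrix $\Omega=\sum_e\omega_eL_e$ with $\omega_e\ge0$ on cables and $\omega_e\le0$ on struts. The stresses form a polyhedral cone $\mathcal S$. Its polar, in the symmetric matrices with the trace inner product, is
$$\mathcal S^\circ=\{C:\langle C,\Omega\rangle\le0\text{ for all }\Omega\in\mathcal S\}.$$

A configuration $q$, in any dimension, is *admissible* if, compared with $p$, bars have the same length, cables are no longer, and struts are no shorter. Equivalently, $\operatorname{Gram}(q)-\operatorname{Gram}(p)\in\mathcal S^\circ$. The tensegrity is *universally rigid* if every admissible $q$ is congruent to $p$. It is *dimensionally rigid* if every admissible $q$ has affine dimension at most $d$.

Let $V_*$ be the span of $\mathbf 1$ and the coordinate vectors of all admissible configurations. Averaging Gram matrices shows that the largest admissible dimension is $\dim V_*-1$. So dimensional rigidity means $V_*=P$. A bar framework is universally rigid if and only if it is dimensionally rigid and its edge directions lie on no *conic at infinity*, meaning that no nonzero quadratic form vanishes on all of them [A, CG].

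An *iterated stress* with $k$ *levels* is a sequence $\Omega_1,\dots,\Omega_k\in\mathcal S$ with subspaces
$$\mathbb R^n=V_0\supseteq V_1\supseteq\dots\supseteq V_k\supseteq P$$
such that $\Omega_i$ is positive semidefinite (PSD) on $V_{i-1}$ and $V_i=\{x\in V_{i-1}:x^T\Omega_ix=0\}$. The affine sets of [CG] consist of the configurations whose coordinate vectors lie in $V_i$.

We always have $V_*\subseteq V_k$. Indeed, if an admissible $q$ has its coordinate vectors in $V_{i-1}$, then
$$0\le\langle\Omega_i,\operatorname{Gram}(q)\rangle\le\langle\Omega_i,\operatorname{Gram}(p)\rangle=0,$$
so they lie in $V_i$. Call the iterated stress *complete* if $V_k=V_*$. The least number of levels in a complete one is the *singularity degree*.

### Previous results

The main theorem of Connelly and Gortler [CG] says that $(G,p)$ is dimensionally rigid if and only if it has an iterated stress with $V_k=P$. This is an instance of facial reduction [BW], and the certificate may have up to $n-d-1$ levels. More is known in two situations.

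* **Generic configurations.** Gortler and Thurston [GT] proved that a generic universally rigid bar framework has a single PSD equilibrium stress of rank $n-d-1$. Oba and Tanigawa [OT] extended this to generic tensegrities and to tensegrities that are generic modulo a point group. These theorems no longer apply once the coordinates satisfy one further algebraic relation.
* **Special graphs.** Chordal graphs have singularity degree at most one [DPW]. For spherical frameworks, Tanigawa [T] proved the converse, bounded the degree by two for treewidth two, and gave examples of degree at least $\lfloor (n-1)/3\rfloor$. Wang and Wolkowicz [WW] gave bounds for generic frameworks on certain graphs in dimensions two and three.

On complexity, [CG] observes that no hardness result is known for universal rigidity. I know of none proved since.

### New results

Put
$$\delta(p)=dn-\operatorname{trdeg}_{\mathbb Q}\mathbb Q(p).$$
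This is the codimension of the smallest variety defined over $\mathbb Q$ that contains $p$. Thus $p$ is generic exactly when $\delta(p)=0$.

For a subspace $U\supseteq P$, say that a stress $\Omega$ is *balanced on $U$* if $u^T\Omega x=0$ for all $u\in U$ and $x\in P$. The stresses balanced on $\mathbb R^n$ are the ordinary equilibrium stresses. In an iterated stress, $\Omega_i$ is only guaranteed to be balanced on $V_{i-1}$. This is the "restricted equilibrium" of [CG].

A *block* is a run $\Omega_{a+1},\dots,\Omega_b$ of consecutive stresses that are all balanced on $V_a$. Thus one fixed system of linear equilibrium equations holds throughout a block. Every single level is a block.

**Theorem 1.** Let $(G,p)$ be a tensegrity and let $\delta=\delta(p)$.

1. There is a complete iterated stress consisting of at most $\delta+1$ blocks.
2. $(G,p)$ is dimensionally rigid if and only if it has an iterated stress ending at $P$ that consists of at most $\delta$ blocks followed by one further stress.
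3. Let a finite group $\Gamma$ act on $G$, preserving edge types, and let $\rho:\Gamma\to O(d)$ be a representation. Suppose that $p$ lies in
$$\mathcal X=\{q\in(\mathbb R^d)^n:q_{\gamma i}=\rho(\gamma)q_i\text{ for all }\gamma,i\}.$$
Let $K$ be the field generated by the entries of the matrices $\rho(\gamma)$. Then (1) and (2) also hold with $\delta=\dim\mathcal X-\operatorname{trdeg}_K K(p)$.

Consequently, a bar framework is universally rigid if and only if it has a certificate as in (2) and its edge directions lie on no conic at infinity.

Part (2) contains the theorem of [CG]. For $\delta=0$, parts (2) and (3) give the single maximal-rank stress of [GT] and [OT]. The proof uses none of these theorems. For $\delta=1$, part (2) says that every stress but the last can be an ordinary equilibrium stress, however large $G$ is.

Next we bound the number of levels. Let $f(p)\in\mathbb R^m$ be the vector of squared edge lengths.

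**Theorem 2.** The singularity degree of a bar framework is at most $m-\operatorname{trdeg}_{\mathbb Q}\mathbb Q(f(p))$. If the framework is universally rigid, its singularity degree is at most
$$\delta(p)+m-dn+\binom{d+1}2 .$$

**Theorem 3.**

1. For all $d\ge2$ and $k\ge1$ there is a universally rigid bar framework in $\mathbb R^d$ with
$$n=d+1+k,\qquad \delta(p)=k-1,\qquad m=dn-\binom{d+1}2+1$$
for which every complete iterated stress needs at least $k$ blocks. Hence the bounds of Theorems 1 and 2, and the bound $n-d-1$, are attained.
2. There is a universally rigid bar framework in the plane with $\delta(p)=1$ that needs three levels. Hence "blocks" cannot be replaced by "levels" in Theorem 1.

For rational coordinates $\delta(p)=dn$, and Theorem 1 gives no saving. For such input we determine the complexity of the problem. Let SDF denote exact semidefinite feasibility: given rational symmetric matrices $M_h$ and rationals $\beta_h$, is there a real $X\succeq0$ with $\langle M_h,X\rangle=\beta_h$ for all $h$?

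**Theorem 4.** Fix $d\ge1$. For bar frameworks on pairwise distinct integer points spanning $\mathbb R^d$, universal rigidity and dimensional rigidity are both polynomial-time many-one equivalent to SDF.

## 2. The effect of one block

For a subspace $U\supseteq P$, let $\mathcal S(U)$ be the polyhedral cone of stresses balanced on $U$. Put
$$\mathcal Y(U)=\{Y\succeq0:\ \operatorname{range}Y\subseteq U\cap A,\ \ \langle\Omega,Y\rangle\le0\text{ for all }\Omega\in\mathcal S(U)\}.$$
This is a convex cone, so some member $Y$ has a range containing the ranges of all the others. Define $U^+=P+\operatorname{range}Y$ for such a member.

For a symmetric matrix $Y$ and $z=(z^1,\dots,z^d)\in(\mathbb R^n)^d$, write
$$C(Y,z)=Y+\sum_{\alpha=1}^d\bigl(p^\alpha (z^\alpha)^T+z^\alpha(p^\alpha)^T\bigr).$$

The following lemma is a version of the duality between stresses and second-order flexes [CW].

**Lemma 5.**

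(a) There is a sequence of stresses in $\mathcal S(U)$, each PSD on the zero set left by its predecessors, that reduces $U$ to $U^+$. If $U^+=P$, one stress suffices.

(b) For every $Y\in\mathcal Y(U)$ there is $z\in U^d$ with $C(Y,z)\in\mathcal S^\circ$.

*Proof.* (a) Start with $U$. As long as some $\Omega\in\mathcal S(U)$ is PSD and nonzero on the current subspace, pass to its zero set there. All these forms vanish on $P$, so the process stops at some $W\supseteq P$.

Let $Y\in\mathcal Y(U)$. If its range lies in the current subspace, then $\langle\Omega,Y\rangle\le0$ forces its range into the next one. Hence $U^+\subseteq W$.

For the reverse inclusion, let $N=W\cap A$; we may assume $N\neq0$. For $\Omega\in\mathcal S(U)$, $x\in P$ and $y\in U$ we have
$$(x+y)^T\Omega(x+y)=y^T\Omega y. \tag{1}$$
Since the process has stopped, the restrictions of the members of $\mathcal S(U)$ to $N$ include no PSD form of trace one. These restrictions form a polyhedral, hence closed, cone. The PSD forms of trace one form a compact convex set. Strict separation gives a member of $\mathcal Y(U)$ with range $N$. Thus $W=U^+$.

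Now suppose $U^+=P$, that is, $\mathcal Y(U)=\{0\}$. Some $\Omega\in\mathcal S(U)$ is then positive definite on $U\cap A$. Otherwise, separation from the open cone of positive definite forms on $U\cap A$ would give a nonzero member of $\mathcal Y(U)$. By (1), this $\Omega$ is PSD on $U$ with zero set $P$.

(b) Let $\mathcal T=\{C(0,z):z\in U^d\}$, a linear space. Every stress annihilates $\mathbf 1$, so $\mathcal S(U)=\mathcal S\cap\mathcal T^\perp$. Both cones are polyhedral, so $\mathcal S(U)^\circ=\mathcal S^\circ+\mathcal T$. This set contains $Y$. ∎

## 3. Differentiating a certificate

A *derivation* is an additive map $D:\mathbb R\to\mathbb R$ with $D(ab)=aD(b)+bD(a)$. Derivations vanish on $\mathbb Q$ and form a real vector space. We apply them entrywise to vectors and matrices.

We use one standard fact [L, Ch. VIII, §5]. If $t_1,\dots,t_\tau$ are algebraically independent over a subfield $K\subseteq\mathbb R$, there is a derivation that vanishes on $K$ and takes arbitrarily prescribed real values at $t_1,\dots,t_\tau$.

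The next lemma is the main new step.

**Lemma 6.** Let $Y\succeq0$, suppose that $C=C(Y,z)\in\mathcal S^\circ$, and put $W=P+\operatorname{range}Y$. Suppose that some derivation $D$ satisfies
$$z^\alpha+Dp^\alpha\in W\qquad(\alpha=1,\dots,d).$$
Then $W\subseteq V_k$ for every iterated stress $\Omega_1,\dots,\Omega_k$.

*Proof.* Put
$$B=W^\perp=A\cap\ker Y,\qquad R=\{b\in B:\ z^\alpha\cdot b=0\text{ for all }\alpha\}.$$
For $b\in B$ we have $Cb=\sum_\alpha(z^\alpha\cdot b)\,p^\alpha$. In particular, $R\subseteq\ker C$.

For $b\in B$, apply $D$ to the equations $\mathbf 1\cdot b=0$ and $p^\alpha\cdot b=0$. Since $b\perp W$, we get
$$\mathbf 1\cdot Db=0,\qquad p^\alpha\cdot Db=-(Dp^\alpha)\cdot b=z^\alpha\cdot b .$$
This gives the last two of the following facts. The first is immediate from the definition of $C$.

* (i) If $b\in A$, then $b^TCb=b^TYb\ge0$, with equality only if $b\in B$.
* (ii) If $b\in B$, then $b^TC\,Db=\sum_\alpha(z^\alpha\cdot b)^2\ge0$, with equality only if $b\in R$.
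* (iii) If $b\in R$, then $Db\in A$.

Let
$$E=\{b\in\mathbb R^n:\ D^hb\in R\text{ for all }h\ge0\}.$$
By the Leibniz rule, $E$ is a real linear subspace. We prove by induction on $i$ that $V_i^\perp\subseteq E$. This suffices, since it gives $V_k^\perp\subseteq E\subseteq W^\perp$.

The case $i=0$ is trivial. Assume $V_{i-1}^\perp\subseteq E$. Since $\Omega_i$ is PSD on $V_{i-1}$ with zero set $V_i$, we can write
$$\Omega_i=\sum_a b_ab_a^T+\sum_c\,(u_cv_c^T+v_cu_c^T). \tag{2}$$
Here the $b_a$ span $V_{i-1}\cap V_i^\perp\subseteq A$, the $u_c$ lie in $V_{i-1}^\perp$, and the $v_c$ lie in $\mathbb R^n$. It remains to show that every $b_a$ lies in $E$.

Since $Cu_c=0$, (2) and (i) give $\langle C,\Omega_i\rangle\ge0$. Write $\Omega_i=\sum_e\omega_eL_e$. Each term $\omega_e\langle C,L_e\rangle$ is nonpositive, because $C\in\mathcal S^\circ$. Hence $\langle C,L_e\rangle=0$ whenever $\omega_e\ne0$.

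The matrices $L_e$ are rational, so $D^N\Omega_i=\sum_e(D^N\omega_e)L_e$. Therefore $\langle C,D^N\Omega_i\rangle=0$ for every $N\ge0$. Expand this using (2). Every derivative of $u_c$ lies in $\ker C$, so
$$\sum_a\sum_{g=0}^N\binom Ng\,(D^gb_a)^T\,C\,(D^{N-g}b_a)=0\qquad(N\ge0). \tag{3}$$

We now show by induction on $h$ that $D^hb_a\in R$ for all $a$. Assume this for all orders less than $h$, and put $c_a=D^hb_a$. Then $c_a\in A$. For $h=0$ this was noted above, and for $h>0$ it follows from (iii).

In (3), every term containing a derivative of order less than $h$ vanishes. Taking $N=2h$ gives $\sum_ac_a^TCc_a=0$, so every $c_a$ lies in $B$ by (i). Taking $N=2h+1$ gives $\sum_ac_a^TC\,Dc_a=0$, so every $c_a$ lies in $R$ by (ii). This completes both inductions. ∎

## 4. Proof of Theorem 1

Put $U_0=\mathbb R^n$ and $U_j=U_{j-1}^+$. By Lemma 5(a), each $U_j$ is the final subspace of an iterated stress with at most $j$ blocks. By Lemma 5(b), for each $j\ge1$ we can choose $Y_j\in\mathcal Y(U_{j-1})$ and $z_j\in U_{j-1}^d$ with
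$$U_j=P+\operatorname{range}Y_j,\qquad C_j:=C(Y_j,z_j)\in\mathcal S^\circ .$$

**The limit.** The decreasing sequence $U_j$ stabilizes at some $U_\infty\supseteq V_*$. Take $j$ with $U_{j-1}=U_j=U_\infty$. Then $C_j$ has range in $U_\infty$ and is positive definite on $U_\infty\cap A$. The matrix $X_0=\mathbf 1\mathbf 1^T+\operatorname{Gram}(p)$ is PSD with range $P$.

By a Schur complement, $X_0+\varepsilon C_j$ is PSD with range $U_\infty$ for small $\varepsilon>0$. It is the Gram matrix of an admissible configuration, since $\mathbf 1\mathbf 1^T+\varepsilon C_j\in\mathcal S^\circ$. Hence $U_\infty=V_*$.

**Parts (1) and (2).** Let
$$T=\{(Dp^1,\dots,Dp^d):D\text{ a derivation}\}.$$
This is a subspace of $(\mathbb R^n)^d$. Its dimension is at least $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(p)$, so its codimension is at most $\delta$. The chain
$$T+U_0^d\ \supseteq\ T+U_1^d\ \supseteq\ T+U_2^d\ \supseteq\cdots$$
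therefore has at most $\delta$ strict inclusions. Choose $j$ with $1\le j\le\delta+1$ and $T+U_{j-1}^d=T+U_j^d$.

Then $z_j\in T+U_j^d$. So some derivation $D$ satisfies $z_j^\alpha+Dp^\alpha\in U_j$ for all $\alpha$. Apply Lemma 6 to $C_j$ and an iterated stress ending at $U_\infty$. It gives $U_j\subseteq U_\infty$, and hence $U_j=V_*$. This proves (1).

If $V_*=P$, then $U_{j-1}^+=P$, and Lemma 5(a) lets us take the $j$-th block to be a single stress. This proves necessity in (2). Sufficiency follows from $V_*\subseteq V_k$.

**Part (3).** Regard configurations as $n\times d$ matrices, and let $\Pi_\gamma$ be the permutation matrix of $\gamma$. The space $\mathcal X$ is the fixed space of the action $z\mapsto\Pi_\gamma z\rho(\gamma)^T$. The subspace $P$ is invariant under every $\Pi_\gamma$. By induction and the definition of $U^+$, so is each $U_j$. Since $\Pi_\gamma p=p\rho(\gamma)$,
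$$\Pi_\gamma\, C(Y,z)\,\Pi_\gamma^T=C\bigl(\Pi_\gamma Y\Pi_\gamma^T,\ \Pi_\gamma z\rho(\gamma)^T\bigr).$$

Averaging over $\Gamma$ preserves $\mathcal S^\circ$ and the range $U_j\cap A$ of $Y_j$. We may therefore assume $z_j\in\mathcal X\cap U_{j-1}^d$.

Let $T_K=\{Dp:D\text{ a derivation vanishing on }K\}$. The linear equations defining $\mathcal X$ have coefficients in $K$, so $T_K\subseteq\mathcal X$. Also $\dim T_K\ge\operatorname{trdeg}_KK(p)$. The preceding argument now applies to the chain $T_K+(\mathcal X\cap U_j^d)$ inside $\mathcal X$. ∎

## 5. Proof of Theorem 2

We use the description of facial reduction by faces of the measurement cone [CG, WW]. Let $\mathcal M\subseteq\mathbb R^m$ be the closed convex cone of all vectors $f(q)$, with $q$ in any dimension. It is semialgebraic over $\mathbb Q$.

For $y\in\mathcal M$ put $F_0(y)=\mathcal M$. Let $F_i(y)$ be the smallest exposed face of $F_{i-1}(y)$ that contains $y$, where a cone counts as an exposed face of itself. This sequence decreases strictly until $y$ lies in the relative interior of $F_k(y)$. Call the first such $k$ the *depth* of $y$. The set $Z_k$ of points of depth $k$ is first-order definable over $\mathbb Q$, hence semialgebraic over $\mathbb Q$.

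Let $y\in Z_k$ with $k\ge1$, and let $y'$ lie in the relative interior of $F_{k-1}(y)$. For $1\le i\le k-1$, an exposed face of $F_{i-1}(y)$ that contains either $y$ or $y'$ contains all of $F_{k-1}(y)$, and so contains both. By induction $F_i(y')=F_i(y)$ for $i\le k-1$. Thus $y'\in Z_{k-1}$. Such points $y'$ approach $y$, so
$$Z_k\subseteq\overline{Z_{k-1}}\setminus Z_{k-1}.$$

A nonempty semialgebraic set $Z$ satisfies $\dim(\overline Z\setminus Z)<\dim Z$ [BCR, §2.8]. Hence $\dim Z_k\le m-k$ whenever $Z_k$ is nonempty. The transcendence degree of a point of a $\mathbb Q$-semialgebraic set is at most the dimension of that set. So the depth $k$ of $f(p)$ satisfies
$$k\le m-\operatorname{trdeg}_{\mathbb Q}\mathbb Q(f(p)).$$

Write $F_i=F_i(f(p))$. Choose $\omega_i\in\mathbb R^m$ that is nonnegative on $F_{i-1}$ and has zero set $F_i$ there, and let $\Omega_i$ be the corresponding stress. Viewing $x\in\mathbb R^n$ as a configuration on the line, we have $x^T\Omega_ix=\omega_i\cdot f(x)$. So the $\Omega_i$ form an iterated stress with $V_i=\{x:f(x)\in F_i\}$. Here $P\subseteq V_i$ because $f(p)=\sum_\alpha f(p^\alpha)$ and $F_i$ is a face.

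If $x\in V_k$, then $f(p)-\varepsilon f(x)\in F_k$ for small $\varepsilon>0$. Write this vector as $f(q)$. The configuration $(q,\sqrt\varepsilon\,x)$ is admissible, so $x\in V_*$. The iterated stress is therefore complete, which proves the first bound.

Now suppose $(G,p)$ is universally rigid. Each $|p_i-p_j|^2$ is the unique solution of a first-order formula with parameters $f(p)$, so it is algebraic over $\mathbb Q(f(p))$. By Gram–Schmidt, some congruent copy of $p$ has coordinates algebraic over that field. The isometry group of $\mathbb R^d$ is defined over $\mathbb Q$ and has dimension $\binom{d+1}2$. Hence
$$dn-\delta(p)\le\operatorname{trdeg}_{\mathbb Q}\mathbb Q(f(p))+\binom{d+1}2,$$
and the second bound follows. ∎

## 6. Proof of Theorem 3

### Part (1)

The construction is in the spirit of the spider webs in [CG] and the examples in [T]. We identify vertices with their positions.

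Start with a complete graph on a simplex $a_0,\dots,a_d$, and put $v_0=a_0$. Let $S_k=\{a_1,\dots,a_d\}$. For $1\le j<k$, let $S_j=S_k\setminus\{a_1\}$ if $j$ is odd and $S_j=S_k\setminus\{a_2\}$ if $j$ is even.

For $j=1,\dots,k$, add a vertex $v_j$ joined to $\{v_{j-1}\}\cup S_j$, and place it at an affine combination of those points. Choose the coordinates of the simplex and all the free coefficients of these combinations algebraically independent.

By induction, $v_j,a_1,\dots,a_d$ are affinely independent for each $j$. So the coefficients are rational functions of $p$, and
$$\operatorname{trdeg}_{\mathbb Q}\mathbb Q(p)=d(d+1)+(k-1)(d-1)+d=dn-(k-1).$$
The number of edges is $\binom{d+1}2+kd+1=dn-\binom{d+1}2+1$. A point in the affine span of given points is determined, in any dimension, by its distances to them. Hence the framework is universally rigid.

For $1\le i<k$, let $H_i$ be the hyperplane spanned by $\{v_{i-1}\}\cup S_i$. It contains $v_i$. It does not contain $v_{i+1}$, because exactly one point of $\{v_i\}\cup S_{i+1}$ lies outside $H_i$, and that point has a nonzero coefficient in $v_{i+1}$.

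Let $W_j$ consist of the vectors that agree with some element of $P$ on $a_0,\dots,a_d,v_1,\dots,v_j$. Then $W_0=\mathbb R^n$ and $W_{k-1}\ne P$. It suffices to prove, for $1\le j<k$, that a block starting at a subspace containing $W_{j-1}$ ends at one containing $W_j$.

The space $W_{j-1}$ contains the standard basis vectors of the vertices $v_j,\dots,v_k$. So every stress in such a block is in ordinary equilibrium at these vertices. For $j\le i<k$, the edge $v_iv_{i+1}$ is the only edge at $v_i$ that leaves $H_i$, so its stress is zero. For $j<i\le k$, the remaining edges at $v_i$ go to $S_i$ and have linearly independent directions, so their stresses are zero too.

The stress is therefore supported on $a_0,\dots,a_d,v_1,\dots,v_j$. Its quadratic form vanishes on $P$, and hence on $W_j$. This proves the claim.

### Part (2)

Take three lines in the plane through a point $o$. Place $a_1,a_2$ on the first, $c_1,c_2$ on the second, and $b,b'$ on the third. Choose the eleven parameters (two for $o$, three slopes and six positions) algebraically independent, so that $\delta(p)=1$. Write $b'-o=\mu(b-o)$. The edges are those of the complete graph on $a_1,a_2,c_1,c_2$, together with
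$$ba_1,\quad ba_2,\quad b'c_1,\quad b'c_2,\quad bb'.$$

*Universal rigidity.* In an admissible configuration $q$, move the complete graph to its original position, and take $o$ as origin. The edges to the $a_i$ determine $|q_b|$ and the component of $q_b$ along the first line. Similarly, $|q_{b'}|$ and the component of $q_{b'}$ along the second line are determined. The edge $bb'$ then forces $q_{b'}=\mu q_b$. So $q_b$ has its original projection to the plane and its original norm. Hence $q=p$.

*The first level.* Let $\psi$ and $\varphi$ be the affine functions that vanish on the first and second line respectively and equal $1$ at $b$. Both equal $\mu$ at $b'$. Write $\Omega_1$ as the Gram matrix of vectors $g_i$. Nonadjacent vertices have orthogonal vectors, and $\sum_ix_ig_i=0$ for all $x\in P$.

Put $h=g_b+\mu g_{b'}$. Taking $x=\varphi$ shows that $h\in\operatorname{span}(g_{a_1},g_{a_2})$, so $h\perp g_{b'}$. Taking $x=\psi$ shows likewise that $h\perp g_b$. Thus $h=0$, and $g_b=-\mu g_{b'}$ is orthogonal to $g_{a_1},g_{a_2},g_{c_1},g_{c_2}$.

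An affine function equal to $1$ at $b$ and $0$ at $b'$ shows that $g_b$ also lies in the span of these four vectors. So $g_b=g_{b'}=0$, and $V_1$ contains $\mathbf e_b$ and $\mathbf e_{b'}$.

*The second level.* It follows that $\Omega_2$ is in ordinary equilibrium at $b$ and $b'$. The vector $y=\mathbf e_b+\mu\mathbf e_{b'}\in V_1$ agrees with $\psi$ on $b$ and its neighbours, and with $\varphi$ on $b'$ and its neighbours. So $\Omega_2y$ vanishes at $b$ and $b'$, and $y^T\Omega_2y=0$. Thus $y\in V_2\setminus P$, and a third level is needed. ∎

## 7. Proof of Theorem 4

We use two published results.

* **Ramana's alternative** [R]. From an instance of SDF one can construct, in polynomial time, another instance that is feasible exactly when the first is infeasible.
* **The ball theorem** (see [BR]). A system of rational quadratic equations of bit size $\ell$ that has a real solution has one of norm at most $2^{2^{\operatorname{poly}(\ell)}}$.

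### Reduction to SDF

Let $\Pi_A$ be the orthogonal projection onto $A$, which is a rational matrix. The framework fails to be dimensionally rigid exactly when the system
$$X\succeq0,\qquad t\ge0,\qquad \langle L_e,X\rangle=t\,f(p)_e\ \text{ for all }e,\qquad\langle\Pi_A,X\rangle=1$$
is feasible. Indeed, an admissible Gram matrix whose range is not contained in $P$ can be scaled to a solution. Conversely, a solution gives such a Gram matrix, namely $(X+\operatorname{Gram}(p))/(1+t)$.

Ramana's alternative now reduces dimensional rigidity to SDF. The conic condition is decided by linear algebra, so universal rigidity also reduces to SDF.

### Reduction from SDF

By Ramana's alternative, it suffices to build a framework that is universally rigid, and dimensionally rigid, exactly when a given instance is infeasible.

**Step 1: bounding the instance.** We use the standard device of repeated squaring; see [BCN, §7] for a similar normalization. Apply the ball theorem with $X=QQ^T$. It gives a polynomially bounded $N$ such that a feasible instance has a solution with $\operatorname{tr}X\le2^{2^N}$. Replace the instance by
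$$X\succeq0,\quad\langle M_h,X\rangle=\beta_ht_N,\quad t_0=\tfrac12,\quad\begin{pmatrix}1&t_{i-1}\\t_{i-1}&t_i\end{pmatrix}\succeq0\quad(1\le i\le N).$$
These conditions force $t_N>0$ and allow $t_i=2^{-2^i}$. Collect the matrices as diagonal blocks of one matrix variable. We may thus assume that the instance, of order $r$, is either infeasible or has a solution with all $X_{ii}\le1$.

**Step 2: triangle systems.** The unknowns of a *triangle system* are unit vectors in a Euclidean space of unrestricted dimension. Write $g(u,v)=1-\langle u,v\rangle$. Each constraint involves three distinct unknowns and has the form
$$g(u,w)=s\,g(u,v)+t\,g(v,w),\qquad s,t\in\mathbb Q\cap(0,1). \tag{4}$$
A solution is *trivial* if all the vectors are equal. We construct a triangle system that has a nontrivial solution exactly when the instance is feasible. Its unknowns are called primary or secondary, and we use three devices.

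* *Equilateral triples.* Imposing (4) with both $(s,t)=(\frac12,\frac12)$ and $(s,t)=(\frac13,\frac23)$ says that the three values of $g$ on the triple are equal.
* *Copying.* Let $a\ne b$ and $a'\ne b'$ be primary unknowns. To force $g(a,b)=g(a',b')$, add two new secondary unknowns $x,y$. Make the triples $(a,b,x)$, $(b,x,y)$, $(x,y,a')$ and $(y,a',b')$ equilateral.
* *Combining.* Given two values $g_1,g_2$ of $g$ on primary pairs, add three new primary unknowns $u,v,w$. Copy $g_1$ to $g(u,v)$ and $g_2$ to $g(v,w)$, and impose (4). Then $g(u,w)=sg_1+tg_2$.

Begin with primary unknowns $u_*$ and $v_{ia}$, for $0\le i\le r$ and $1\le a\le7$. Put
$$\lambda=g(u_*,v_{01}),\qquad x_i=\sum_{a=1}^7(v_{ia}-v_{0a}),\qquad X_{ij}=\langle x_i,x_j\rangle\quad(1\le i,j\le r).$$
The coefficients in $x_i$ sum to zero, so $X_{ij}$ is a homogeneous linear form in values of $g$. Therefore
$$\langle M_h,X\rangle=\beta_h\lambda \tag{5}$$
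is a homogeneous linear equation in values of $g$ on pairs of distinct primary unknowns.

To impose (5), move negative terms to the opposite side, add $\lambda$ to both sides, and normalize. After possibly exchanging sides, it reads $G_1=\kappa G_2$, where $0<\kappa\le1$ and $G_1,G_2$ are convex combinations of values of $g$. Compute $G_1$ and $G_2$ by repeated combining with $s+t=1$. Combine $G_2$ with itself using $s=t=\kappa/2$, and equate the result with $G_1$ by copying.

Finally, use copying to impose $g(u_*,u)=\lambda$ for every primary $u\ne u_*$. The resulting system has polynomial size.

Suppose it has a nontrivial solution. If $\lambda=0$, then all primary vectors equal $u_*$, and the equilateral triples force the same for the secondary ones. So $\lambda>0$, and by (5) the PSD matrix $X/\lambda$ solves the instance.

Conversely, suppose the instance is solved by the Gram matrix of vectors $\xi_1,\dots,\xi_r$ of norm at most $1$. Put $\xi_0=0$ and
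$$v_{ia}=\tfrac17\,\xi_i+\sqrt{1-|\xi_i|^2/49}\;\nu_{ia}.$$
Here $\nu_{i1},\dots,\nu_{i7}$ are unit vectors with pairwise inner products $-\frac16$, and hence with sum zero. They are taken in a new orthogonal subspace for each $i$. Take $u_*$ in a new orthogonal direction. Then $\lambda=1$ and $x_i=\xi_i$, so (5) holds.

All values of $g$ on distinct pairs so far lie in $[\frac45,\frac65]$. So do all outputs of the combining steps, since each is a convex combination of such values or equals $\kappa G_2=G_1$. The required Gram matrix of each combining triple is therefore diagonally dominant, hence PSD. Realize each triple in its own new orthogonal subspace. Any two distinct primary unknowns now have inner product in $[-\frac15,\frac15]$, and $g(u_*,u)=1$ for every primary $u\ne u_*$.

It remains to realize the secondary vectors of each copy. Prescribe $\langle x,y\rangle$, and every inner product between $\{x,y\}$ and $\{a,b,a',b'\}$, to be the common value $\langle a,b\rangle=\langle a',b'\rangle$. The resulting matrix has order at most six, unit diagonal, and off-diagonal entries of modulus at most $\frac15$. It is therefore PSD, so $x$ and $y$ exist after adding dimensions. This gives a nontrivial solution.

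**Step 3: a framework on the line.** The vertices are formal linear combinations of the unknowns, and each is placed at the sum of its coefficients. There is a vertex $0$. For the $h$-th constraint (4), put $\alpha=1/t$ and $\eta=1/s$, and add the six vertices obtained by multiplying
$$\alpha u,\qquad -v,\qquad 2\alpha v,\qquad \alpha u-v,\qquad \alpha u+2\alpha v,\qquad -\eta w$$
by $H^h$, where $H$ is a large integer.

The unscaled positions are $\alpha,-1,2\alpha,\alpha-1,3\alpha,-\eta$. They are distinct and nonzero because $\alpha,\eta>1$. Choose $H$ larger than every ratio of the absolute values of two unscaled positions, over all constraints. Then all the vertices have distinct positions. Clearing denominators makes these integers of polynomial bit size.

For each unknown $u$, put a complete graph on $0$ and all the vertices that are multiples of $u$. For each constraint, suppressing the factor $H^h$, add:

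* the triangle on $\alpha u$, $\alpha u-v$ and $\alpha u+2\alpha v$;
* the bars $\{-v,\ \alpha u-v\}$ and $\{2\alpha v,\ \alpha u+2\alpha v\}$;
* the bar $\{\alpha u-v,\ -\eta w\}$.

The first two items complete a flattened copy of the ladder in [CG].

Consider an admissible configuration with the vertex $0$ at the origin. Each complete subgraph remains collinear. So the multiples of an unknown $u$ are placed at the corresponding multiples of a unit vector, which we also call $u$. The triangle is placed at the points $\alpha u+cv'$, $c\in\{0,-1,2\alpha\}$, for some unit vector $v'$.

The equation $|\alpha u+c(v'-v)|^2=\alpha^2$ holds for all three values of $c$. Its left side is a polynomial of degree at most two in $c$, so $v'=v$. The last bar now says
$$|\alpha u-v+\eta w|^2=(\alpha-1+\eta)^2 .$$
This expands to $\alpha\eta\,g(u,w)=\alpha\,g(u,v)+\eta\,g(v,w)$, which is (4).

Conversely, evaluating the formal combinations at any solution of the triangle system gives an admissible configuration. It is congruent to the original exactly when the solution is trivial. So the framework is universally rigid exactly when the instance is infeasible.

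**Step 4: higher dimensions.** For $d>1$, regard the line as the first coordinate axis of $\mathbb R^d$. Add vertices at the other $d-1$ standard basis vectors. Join them to each other and to every vertex of the complete graph of one unknown.

The new vertices are rigidly attached to a clique spanning the line, and every admissible configuration of the old framework extends to them. So the new framework is universally rigid if and only if the old one is.

For every $d\ge1$, the final framework contains a clique spanning $\mathbb R^d$, so its edge directions lie on no conic at infinity. Dimensional and universal rigidity therefore coincide for it. ∎
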